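# On the Minimum Many-Valued Modal Logic over All Residuated Lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

We axiomatize the local and global modal logics of all Kripke frames valued in residuated lattices, without truth-constants. In the language with □ and ◇, five modal axioms and the Monotonicity rules suffice. In the language with □ alone we give an infinite axiomatization and prove that no finite one exists. Both completeness results follow from a Jónsson–Tarski representation theorem, which also covers the logics of fuzzy preorders, fuzzy equivalence relations and other Lemmon–Scott classes. We then axiomatize the logics of all frames, idempotent frames and crisp frames over every variety with Lyndon interpolation. For canonical or locally finite varieties, Lyndon interpolation is also necessary for the completeness of the last two calculi. Finally, we solve a problem of Bou, Esteva, Godo and Rodríguez by giving a complete BL chain whose tautologies are decidable and whose valid modal formulas are not recursively enumerable.

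## 1 Introduction

In a many-valued Kripke model, both propositions and accessibility take values in a residuated lattice **A**. The modalities are interpreted by

$$(\Box f)(x)=\bigwedge_y\big(R(x,y)\to f(y)\big),\qquad (\Diamond f)(x)=\bigvee_y\big(R(x,y)\odot f(y)\big).\tag{1.1}$$

This is the semantics behind fuzzy description logics. Its systematic study was begun by Bou, Esteva, Godo and Rodríguez [3]. They showed that the normality axiom □(φ→ψ)→(□φ→□ψ) fails unless **A** is a Heyting algebra. They then axiomatized the local □-logic of each finite **A**, using a constant for every truth value, and that of each finite MV chain without constants.

Each of these calculi depends on the chosen algebra. This leaves a more basic question: *which modal laws follow from (1.1) alone?* These laws form the least of all the minimum logics, the counterpart of classical K for the whole subject. Logics over classes of algebras, the joint treatment of □ and ◇, and the hierarchy of extensions are all proposed for future work in [3]. The method used there does not reach this question, because it needs a name for each truth value.

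The present article answers the question. Its results are the following.

1. The logic of all frames over all residuated lattices is axiomatized by saying that □ preserves finite meets, ◇ preserves finite joins, and □¬φ is equivalent to ¬◇φ. This holds locally and globally, for arbitrary sets of premises (Theorem 4.7). Every algebra satisfying these laws embeds into the complex algebra of a frame. The theorems are exactly the formulas valid over every *finite* residuated lattice (Theorem 4.10).
2. In the language of [3], where ◇ is absent, the logic has an explicit axiomatization but no finite one (Theorems 4.7 and 4.9).
3. Completeness extends to reflexivity, transitivity, symmetry, confluence, density and the other conditions of Theorem 4.12, in any combination.
4. For every variety with Lyndon interpolation, the non-modal logic can be expanded uniformly to the modal logics of the three basic classes of frames of [3] (Theorem 5.3). Theorem 5.4 is a converse.
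5. No such expansion is possible for an arbitrary single algebra. Continuum many complete BL chains share one non-modal logic and have different modal logics, some of them not recursively enumerable (Theorem 6.1). This solves Problem 2 of [3].

**Structure and contents of the article.** Section 2 lists the non-modal facts we use. Section 3 defines the logics and reviews earlier work. Section 4 proves results 1–3. Its main idea is to construct the algebra of truth values, out of finite labelled forests, and to let the worlds be a bare infinite set. Sections 5 and 6 prove results 4 and 5, and Section 7 states some open problems. Appendix A contains two facts about interpolation.

**Notation.** Algebras are written in boldface and their universes in italics. Operations on tuples $\bar a$ act coordinatewise. We write $a^n$ for the $n$-fold fusion of $a$, and ↑$X$ for the upset generated by $X$.

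## 2 Non-modal preliminaries

A *residuated lattice* is an algebra $\langle A,\wedge,\vee,\odot,\to,0,1\rangle$ that is a bounded lattice and a commutative monoid with unit 1, and in which $a\odot b\le c$ iff $b\le a\to c$. We put $\neg a=a\to0$. These algebras, also called FL$_{ew}$-algebras, form a variety $\mathsf{RL}$. Throughout, $\mathsf V$ is a subvariety of $\mathsf{RL}$, and $\vdash_{\mathsf V}$ is the consequence relation that preserves the value 1 in its members. The following facts are standard; see [10] unless another source is given.

**(P1)** $\Gamma\vdash_{\mathsf V}\varphi$ iff $\gamma_1\odot\dots\odot\gamma_n\to\varphi$ is valid in $\mathsf V$ for some $\gamma_i\in\Gamma$, repetitions allowed.

**(P2)** Congruences correspond to *deductive filters* Φ, that is, nonempty upsets closed under ⊙. We have $a\le b$ modulo Φ iff $d\odot a\le b$ for some $d\in\Phi$. In a subdirectly irreducible algebra, 1 is join irreducible.

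**(P3)** Let cl be a closure operator on the subsets of a commutative monoid such that $\mathrm{cl}(X)Y\subseteq \mathrm{cl}(XY)$ and the closure of the unit is the whole monoid. Then the closed sets form a complete residuated lattice with $X\odot Y=\mathrm{cl}(XY)$.

**(P4)** The MacNeille completion of a residuated lattice is a residuated lattice. The embedding into it preserves the operations and all existing meets and joins.

**(P5)** ([10, 11]) The canonical extension $\mathbf A^\delta$ is a complete residuated lattice with **A** as a subalgebra. Let $X,X'\subseteq A$ be down-directed and $Y,Y'\subseteq A$ up-directed. If $\bigwedge X\le\bigvee Y$, then $x\le y$ for some $x\in X$ and $y\in Y$. Moreover,

$$\textstyle\bigwedge X\odot\bigwedge X'=\bigwedge(X\odot X'),\qquad \bigwedge X\vee\bigwedge X'=\bigwedge(X\vee X'),$$
$$\textstyle\bigwedge X\to\bigvee Y=\bigvee(X\to Y),\qquad \bigvee Y\wedge\bigvee Y'=\bigvee(Y\wedge Y').$$

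**(P6)** The logic of $\mathsf{RL}$ has a cut-free sequent calculus without contraction [18]. We absorb weakening into its initial sequents. The proof of cut elimination is unchanged if meets and joins of any finite arity are included. The variety $\mathsf{RL}$ is generated by its finite members [2], and its validity problem is PSPACE-hard [14].

An occurrence of a variable is *positive* if it lies in an even number of antecedents of implications, and *negative* otherwise. We write $\tau(\bar u;\bar v)$ for a *polarized* term: a non-modal term in the disjoint variables $\bar u,\bar v$, where the $\bar u$ occur only positively and the $\bar v$ only negatively.

**Definition 2.1.** $\mathsf V$ has *Lyndon interpolation* if for every valid α→β there is τ such that α→τ and τ→β are valid, and every variable occurring positively (negatively) in τ occurs positively (negatively) in both α and β.

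The variety $\mathsf{RL}$ has this property (Proposition A.1).

## 3 Introducing the minimum modal logic over a variety

### 3.1 The local and global logics

An **A**-valued *frame* is a pair $\langle W,R\rangle$ with $W\neq\emptyset$ and $R:W^2\to A$. It is *idempotent* if all values of $R$ are idempotent, and *crisp* if they lie in {0,1}. As in [3], the classes of all, idempotent and crisp frames are $\mathsf{Fr}$, $\mathsf{IFr}$ and $\mathsf{CFr}$. For complete **A**, the *complex algebra* of the frame is $\mathbf A^W$ with the operations (1.1).

A *model* assigns a map $W\to A$ to each variable. When **A** is not complete, we require that the meets and joins needed to evaluate formulas exist.

**Definition 3.1.** Let $\mathsf K$ be a class of frames, and consider the models on frames in $\mathsf K$ valued in members of $\mathsf V$.

- In the *local logic* $\mathbf\Lambda(l,\mathsf K,\mathsf V)$, φ follows from Γ if φ has value 1 at every world where all of Γ has value 1.
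- In the *global logic* $\mathbf\Lambda(g,\mathsf K,\mathsf V)$, φ follows from Γ if φ is constantly 1 in every model where all of Γ is constantly 1.

Their common set of theorems is $\Lambda(\mathsf K,\mathsf V)$. We use the same notation with a single algebra in place of $\mathsf V$.

By (P4), it makes no difference for $\mathsf{RL}$ whether we use all algebras or only complete ones.

A calculus $\mathsf L$ *axiomatizes* $\mathsf K$ over $\mathsf V$ if two things hold for every Γ. The global consequences of Γ are the formulas derivable from Γ in $\mathsf L$. The local consequences of Γ are the formulas derivable by Modus Ponens from Γ and the theorems of $\mathsf L$.

### 3.2 The calculi and their algebras

> - Axioms for $\vdash_{\mathsf{RL}}$, and Modus Ponens.
> - $\Box1$ and $(\Box\varphi\wedge\Box\psi)\to\Box(\varphi\wedge\psi)$.
> - $\neg\Diamond0$ and $\Diamond(\varphi\vee\psi)\to(\Diamond\varphi\vee\Diamond\psi)$.
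> - $\Box\neg\varphi\leftrightarrow\neg\Diamond\varphi$.
> - Monotonicity: from $\varphi\to\psi$ infer $\Box\varphi\to\Box\psi$ and $\Diamond\varphi\to\Diamond\psi$.
>
> **Table 1.** The calculus $\mathsf M$.

> - The axioms and rules of Table 1 that do not involve ◇, including Monotonicity for □.
> - For every term τ built from variables by ∧, ∨, 0, 1, the axiom
> $$\neg\tau(\neg\Box\varphi_1,\dots,\neg\Box\varphi_n)\to\Box\neg\tau(\neg\varphi_1,\dots,\neg\varphi_n).\tag{$\mathrm N_\tau$}$$
>
> **Table 2.** The calculus $\mathsf M_\Box$, for the language without ◇.

Soundness of $\mathsf M$ is immediate from (1.1). The axioms $(\mathrm N_\tau)$ are derivable in $\mathsf M$, and hence sound by (P4). Indeed, $\Box a\le\Box\neg\neg a=\neg\Diamond\neg a$ gives $\Diamond\neg a\le\neg\Box a$. Hence $\Diamond\tau(\neg\bar a)\le\tau(\Diamond\neg\bar a)\le\tau(\neg\Box\bar a)$, and we negate both sides. When τ is a variable, $(\mathrm N_\tau)$ is the law ¬¬□φ→□¬¬φ of [3, Proposition 3.10].

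An *$\mathsf L$-algebra* is a residuated lattice with modal operations in which the axioms of $\mathsf L$ have value 1 and its rules preserve the value 1.

**Definition 3.2.** A *representation* of an $\mathsf L$-algebra **B** on an **A**-valued frame is a family of non-modal homomorphisms $h_x:\mathbf B\to\mathbf A$, $x\in W$, such that

$$h_x(\Box a)=\bigwedge_y\big(R(x,y)\to h_y(a)\big),\qquad h_x(\Diamond a)=\bigvee_y\big(R(x,y)\odot h_y(a)\big).$$

The second condition is omitted when ◇ is absent.

**Lemma 3.3.** Let $\mathsf L$ extend $\mathsf M$ or $\mathsf M_\Box$ and be sound for the global logic of $\mathsf K$ over $\mathsf V$. Suppose that for every $\mathsf L$-algebra **B**, deductive filter Φ and $a\notin\Phi$, there are a representation on a frame in $\mathsf K$ over a member of $\mathsf V$ and a world $x_0$ with $h_{x_0}[\Phi]=\{1\}$ and $h_{x_0}(a)\ne1$. Then $\mathsf L$ axiomatizes $\mathsf K$ over $\mathsf V$.

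*Proof.* By Monotonicity, equivalence derivable from Γ is a congruence on formulas. The quotient $\mathbf B_\Gamma$ is an $\mathsf L$-algebra. A representation of it gives a model in which ψ has value $h_x(\psi)$ at $x$. If φ is not globally derivable from Γ, apply the hypothesis to $\mathbf B_\Gamma$ and $\Phi=\{1\}$. If it is not locally derivable, apply it to $\mathbf B_\emptyset$ and the deductive filter generated by Γ. ∎

### 3.3 Previous related works

Most known axiomatizations concern one algebra at a time. Besides [3], they cover finite Heyting algebras [9], the standard Gödel algebra [4], and crisp frames over the Łukasiewicz and product algebras with infinitary rules [13, 23]. Vidal [22] proved that the *global* logics of the last two are not recursively enumerable. Theorem 6.1 concerns validity.

Over the class of Heyting algebras one obtains Fischer Servi's IK, the modal fragment of intuitionistic predicate logic [8, 21]. For classes without contraction, completeness is known for other semantics, such as neighborhood frames [6] and frames with a ternary relation [19]. We know of no earlier axiomatization of (1.1) over $\mathsf{RL}$.

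The closest work is that of Cintula, Metcalfe and Tokuda [5]. Extending a method of Bezhanishvili and Harding [1], they axiomatize the case where $R$ is constantly 1 over every variety with superamalgamation. Section 5 adapts their iterated amalgamation to arbitrary accessibility relations.

Section 4 uses three familiar ideas: conjugate operators [15], the phase space construction (P3), and the reading of a tree as a tense formula from any of its nodes [16]. The analogue of Theorem 4.9 for IK is recorded as a folklore claim in need of proof in [20].

## 4 Completeness of the modal logic over all residuated lattices

In Sections 4.1 and 4.2, **B** is a nontrivial $\mathsf M$-algebra or $\mathsf M_\Box$-algebra.

### 4.1 Conjugate operators on filters

We define a relation ≺ on $B$, so that both languages can be treated together. In an $\mathsf M$-algebra, $a\prec c$ means $\Diamond a\le c$. In an $\mathsf M_\Box$-algebra, it means that $a\le\tau(\neg\bar b)$ and $\tau(\neg\Box\bar b)\le c$ for some tuple $\bar b$ and some τ as in Table 2.

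In both cases ≺ is a sublattice of $B^2$ containing (0,0) and (1,1), and $a'\le a\prec c\le c'$ implies $a'\prec c'$. The axioms also give

$$\neg b\prec\neg\Box b,\qquad\qquad a\prec c\ \text{ implies }\ \neg c\le\Box\neg a.\tag{4.1}$$

Let $S$ be the complete lattice of lattice filters of **B**, ordered by *reverse* inclusion. Joins in $S$ are intersections. We identify $a$ with ↑$a$. Thus $F\le a$ means $a\in F$, and the bottom 0 is the improper filter. Define

$$F\cdot G={\uparrow}\{a\odot b:a\in F,\ b\in G\},$$
$$\Diamond F=\{c:a\prec c\text{ for some }a\in F\},\qquad \blacklozenge F=\{a:\Box a\in F\}.$$

These are filters. The product extends ⊙, and ◇ extends the operation of **B** when there is one.

**Lemma 4.1.** $\langle S,\cdot,1\rangle$ is a commutative monoid whose unit is the top of $S$. The maps ◇, ◆ and multiplication by a fixed element preserve 0 and binary joins. Moreover:

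1. $F\cdot a\le b$ iff $F\le a\to b$;
2. $\blacklozenge F\le a$ iff $F\le\Box a$;
3. $\Diamond F\cdot G=0$ iff $F\cdot\blacklozenge G=0$.

*Proof.* Suppose $a\odot d\le c$ and $b\odot d'\le c$, with $a\in F$, $b\in G$ and $d,d'\in H$. Then $(a\vee b)\odot(d\wedge d')\le c$ and $a\vee b\in F\cap G$. So multiplication preserves binary joins. The same holds for ◇, because $a\prec c$ and $b\prec c$ give $a\vee b\prec c$. Everything else except item 3 follows directly from the definitions.

If $\Diamond F\cdot G=0$, there are $a\in F$ and $c$ with $a\prec c$ and $\neg c\in G$. By (4.1), $\neg a\in\blacklozenge G$, so $F\cdot\blacklozenge G=0$. Conversely, if $F\cdot\blacklozenge G=0$, there is $b$ with $\Box b\in G$ and $\neg b\in F$. By (4.1), $\neg\Box b\in\Diamond F$, so $\Diamond F\cdot G=0$. ∎

### 4.2 The canonical frame

Fix an infinite set $W$.

**Definition 4.2.** A *diagram* $s$ consists of a label $s(x)\in S$ for each $x\in W$, equal to 1 for all but finitely many $x$, and a finite multiset of *arrows* $(x,y)\in W^2$. The product $st$ multiplies the labels and adds the multisets. This makes the diagrams a commutative monoid.

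The diagram $\langle F\rangle_x$ has label $F$ at $x$, label 1 elsewhere, and no arrows. The diagram $e_{xy}$ has the single arrow $(x,y)$ and all labels 1. A vertex is *fresh* for $s$ if it has label 1 and meets no arrow.

A diagram is a *forest* if its underlying undirected multigraph has no cycle. Loops and parallel edges count as cycles. For a forest $s$ we define, by recursion on the number of arrows,

$$m_x(s)=s(x)\cdot\prod_{e\text{ meeting }x}\lambda_{e,x}\,m_{e(x)}(s-e).\tag{4.2}$$

Here $e(x)$ is the other end of $e$, and $s-e$ is $s$ with $e$ removed. The operator $\lambda_{e,x}$ is ◇ if $e$ starts at $x$, and ◆ if $e$ ends at $x$.

A diagram $s$ is *null* if it is not a forest or if $m_x(s)=0$ for some $x$. We put $\mu_x(s)=0$ if $s$ is null, and $\mu_x(s)=m_x(s)$ otherwise.

Informally, a diagram is a fusion of assumptions about worlds and accessibility, and $\mu_x(s)$ is what these assumptions imply at $x$.

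**Lemma 4.3.** The following hold whenever the diagrams involved are forests.

1. $m_z(s)$ depends only on the component of $z$, and $m_z(st)\le m_z(s)$.
2. If $z$ is connected to $x$ in $t$, then $F\mapsto m_z(\langle F\rangle_xt)$ preserves binary joins.
3. If $e$ joins $x$ and $y$ in $s$, and $z$ is not connected to $y$ in $s-e$, then
$$m_z(s)=m_z\big(\langle\lambda_{e,x}m_y(s-e)\rangle_x\,(s-e)\big).$$
4. If $x$ and $y$ are connected in $s$, then $m_x(s)=0$ iff $m_y(s)=0$.
5. $m_z(st)\le m_z(\langle m_x(s)\rangle_x\,t)$.

*Proof.* 1) Use induction on (4.2). All operations are monotone, and omitting a factor can only increase a product.

2) Unfold (4.2) along the path from $z$ to $x$. The map is a composite of ◇, ◆ and multiplications by fixed elements.

3) If $z=x$, or if $z$ is not connected to $x$, this follows from (4.2) and item 1. Otherwise use induction on the distance from $z$ to $x$, noting that only one factor of (4.2) involves $x$.

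4) We may assume that there is an arrow $e=(x,y)$. Put $G=m_x(s-e)$ and $F=m_y(s-e)$. By item 3, $m_x(s)=G\cdot\Diamond F$ and $m_y(s)=F\cdot\blacklozenge G$. Apply Lemma 4.1(3).

5) Put $F=m_x(s)$. We use induction on the number of arrows of $t$, for all $z$ at once. Expand $m_z(st)$ by (4.2). By item 1, the label $s(z)$ and the factors of the arrows of $s$ have product at most $m_z(s)$. This is at most the label of $\langle F\rangle_x$ at $z$. By induction, the factor of an arrow $e$ of $t$ is at most $\lambda_{e,z}m_{e(z)}(\langle F\rangle_x(t-e))$. These bounds, multiplied by $t(z)$, give $m_z(\langle F\rangle_xt)$. ∎

**Lemma 4.4.** For all diagrams $s,t$:

- (a) $\mu_z(st)\le\mu_z(s)$.
- (b) $\mu_x(\langle F\rangle_xs)=F\cdot\mu_x(s)$.
- (c) $F\mapsto\mu_z(\langle F\rangle_xs)$ preserves binary joins.
- (d) $\mu_z(st)\le\mu_z(\langle\mu_x(s)\rangle_xt)$.
- (e) $\mu_x(e_{xy}s)\le\Diamond\mu_y(s)$ and $\mu_y(e_{xy}s)\le\blacklozenge\mu_x(s)$.
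- (f) If $y\ne x$ is fresh for $s$, then $\mu_y(e_{xy}s)=\blacklozenge\mu_x(s)$, and $\mu_z(e_{xy}\langle F\rangle_ys)=\mu_z(\langle\Diamond F\rangle_xs)$ for all $z\ne y$.

*Proof.* Numbers refer to the items of Lemma 4.3. By item 1, every multiple of a null diagram is null. So all statements are trivial when $s$ is null, and we assume that it is not.

Statement (a) follows from item 1. By items 1 and 4, $\langle F\rangle_xs$ is null iff $F\cdot m_x(s)=0$, which gives (b).

For (c), if $z$ is connected to $x$, then $\mu_z$ and $m_z$ agree on $\langle F\rangle_xs$, and item 2 applies. Otherwise the value is $m_z(s)$ when $F\cdot m_x(s)\ne0$, and 0 when $F\cdot m_x(s)=0$. This map also preserves binary joins.

For (d), assume that $st$ is not null. Item 5, applied at every vertex, shows that $\langle m_x(s)\rangle_xt$ is not null, and it gives the inequality. Statement (e) follows from (4.2).

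For (f), $e_{xy}s$ is a forest with $m_y(e_{xy}s)=\blacklozenge m_x(s)$, and it is null iff this value is 0. The last two diagrams have the same $m_z$ for all $z\neq y$, by items 1 and 3. By item 4, one is null iff the other is. ∎

For a set $X$ of diagrams put

$$\mathrm{cl}(X)=\Big\{s:\ \mu_z(st)\le\bigvee_{s'\in X}\mu_z(s't)\ \text{ for all diagrams }t\text{ and all }z\in W\Big\}.\tag{4.3}$$

This is a closure operator. Replacing $t$ by $s''t$ with $s''\in Y$ shows that $\mathrm{cl}(X)Y\subseteq\mathrm{cl}(XY)$. By (a), the closure of the unit contains every diagram. So (P3) applies.

**Definition 4.5.** Let $\mathbf A_{can}$ be the complete residuated lattice of closed sets, and write $[s]=\mathrm{cl}(\{s\})$. The *canonical frame* of **B** is $\langle W,R\rangle$ with $R(x,y)=[e_{xy}]$. For $F\in S$ put $h_x(F)=[\langle F\rangle_x]$.

Note that $[st]=[s]\odot[t]$, and that every element of $A_{can}$ is a join of elements $[s]$.

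**Lemma 4.6 (Truth Lemma).** For every diagram $s$ and every $F\in S$,

$$[s]\le h_x(F)\quad\text{iff}\quad\mu_x(s)\le F.\tag{4.4}$$

The restrictions of the maps $h_x$ to $B$ are injective and form a representation of **B** on its canonical frame.

*Proof.* Letters refer to Lemma 4.4. For the left-to-right direction of (4.4), take $z=x$ and $t$ the unit in (4.3). The converse follows from (d) and the monotonicity given by (c). In particular $h_x(G)\le h_x(F)$ iff $G\le F$, so $h_x$ is injective.

The map $h_x$ preserves ⊙ and 1 by definition. It preserves 0 because $\langle0\rangle_x$ is null. It preserves ∨ by (c), and ∧ by (4.4). For implication, (4.4) and (b) give

$$[s]\le h_x(a)\to h_x(b)\iff\mu_x(s)\cdot a\le b\iff[s]\le h_x(a\to b).$$

*Necessity.* By (e), $\mu_y(e_{xy}\langle\Box a\rangle_x)\le\blacklozenge\Box a\le a$. Hence $h_x(\Box a)\le R(x,y)\to h_y(a)$ for all $y$. Conversely, suppose $[s]\le R(x,y)\to h_y(a)$ for all $y$. Choose $y\ne x$ fresh for $s$. By (f) and (4.4), $\blacklozenge\mu_x(s)=\mu_y(e_{xy}s)\le a$. Thus $\mu_x(s)\le\Box a$, that is, $[s]\le h_x(\Box a)$.

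*Possibility.* By (e) and (4.4), $R(x,y)\odot h_y(a)\le h_x(\Diamond a)$. Conversely, given $t$ and $z$, choose $y\notin\{x,z\}$ fresh for $t$. By (f), $\mu_z(\langle\Diamond a\rangle_xt)=\mu_z(e_{xy}\langle a\rangle_yt)$. By (4.3), $h_x(\Diamond a)\le\bigvee_yR(x,y)\odot h_y(a)$. ∎

### 4.3 Completeness of Λ(l, Fr, RL) and Λ(g, Fr, RL)

**Theorem 4.7 (Representation and axiomatization).**

1. Every $\mathsf M$-algebra and every $\mathsf M_\Box$-algebra embeds into the complex algebra of a frame over a complete residuated lattice.
2. $\mathsf M$ axiomatizes $\mathsf{Fr}$ over $\mathsf{RL}$. So does $\mathsf M_\Box$ in the language without ◇.

*Proof.* 1) The trivial algebra is a complex algebra. For nontrivial **B**, use $a\mapsto\langle h_x(a):x\in W\rangle$.

2) We verify the hypothesis of Lemma 3.3. A deductive filter Φ is an element of $S$ with $\Phi\cdot\Phi=\Phi$. Fix $x_0\in W$. Then $\varepsilon=h_{x_0}(\Phi)$ is idempotent, so ↑ε is a deductive filter of $\mathbf A_{can}$.

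Let π be the quotient map. We have $\pi(X)\le\pi(Y)$ iff $\varepsilon\odot X\le Y$. It follows that π preserves arbitrary meets and joins. So the maps $\pi h_x$ form a representation on $\langle W,\pi R\rangle$. By (4.4), $\pi h_{x_0}(a)=1$ iff $\varepsilon\le h_{x_0}(a)$ iff $a\in\Phi$. ∎

**Corollary 4.8.** $\mathsf M$ together with ¬¬φ→φ axiomatizes $\mathsf{Fr}$ over the variety of involutive residuated lattices.

*Proof.* It suffices to show that $\mathbf A_{can}$ is involutive when **B** is. Every element of $S$ is a meet of elements of $B$. So by (4.3), every closed set is an intersection of sets $\{s:\mu_z(st)\le c\}$ with $c\in B$. Now $\mu_z(st)\le c$ iff $\mu_z(st)\cdot\neg c=0$ iff $st\langle\neg c\rangle_z$ is null. The null diagrams form the bottom of $\mathbf A_{can}$, so this set is $\neg[t\langle\neg c\rangle_z]$. A meet of negations is a negation, and is therefore fixed by ¬¬. ∎

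### 4.4 There is no finite axiomatization without ◇

**Theorem 4.9.** In the language without ◇, no finite set of axiom schemata and finitary schematic rules that is sound for $\mathbf\Lambda(g,\mathsf{Fr},\mathsf{RL})$ derives all of $\Lambda(\mathsf{Fr},\mathsf{RL})$.

*Proof.* By Theorem 4.7, such a set would be derivable in $\mathsf M_\Box$ using finitely many schemata $(\mathrm N_\tau)$. It is therefore enough to find, for each $n\ge1$, an algebra that satisfies Table 2 restricted to terms of depth less than $n$ and refutes some $(\mathrm N_\tau)$.

Let $P$ be the set of triples in $\{0,\dots,n\}^3$ in which each coordinate is at least the minimum of the other two minus 1. It is closed under coordinatewise meets and contains the top, so it is a lattice. Let $K\subseteq P$ consist of

$$o=(0,0,0),\quad k_1=(n,0,0),\quad k_2=(0,n,0),\quad k_3=(0,0,n),\quad\top=(n,n,n).$$

The set $K$ is closed under meets. It is a lattice in its own right, in which distinct $k_i$ have join ⊤. For $u\in P$, let $u^\perp$ be ⊤ if $u=o$, $k_i$ if $o<u\le k_i$, and $o$ otherwise. The relation $v\le u^\perp$ is symmetric, and $u^\perp$ depends only on the support of $u$.

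For $L\in\{P,K\}$, form $\mathbf L^+$ by adding a new bottom 0 and a new top 1. Let 1 be the unit and 0 absorbing. For $u,v\in L$, let $u\odot v=0$ if $v\le u^\perp$, and $u\odot v=o$ otherwise. This operation is commutative and preserves finite joins. It is associative because any product of three elements other than 1 is 0. So $\mathbf L^+$ is a residuated lattice, and $\neg u=u^\perp$ for $u\in L$.

On $\mathbf P^+\times\mathbf K^+$ put $\Box(u,v)=(v,1)$. This operation preserves finite meets. Since ¬ permutes $K^+$, the axiom $(\mathrm N_\tau)$ holds iff

$$\neg\tau^{\mathbf P^+}(\bar v)\le\neg\tau^{\mathbf K^+}(\bar v)\quad\text{for all tuples }\bar v\text{ in }K^+.\tag{4.5}$$

*Claim.* Let τ have depth $d$, and put $u=\tau^{\mathbf P^+}(\bar v)$ and $k=\tau^{\mathbf K^+}(\bar v)$. Then either $u=k\in\{0,1\}$, or both are triples and $k-(d,d,d)\le u\le k$.

*Proof of Claim.* Use induction on τ. The only step that is not immediate is a join whose arguments have distinct values $k_i,k_j$ in $\mathbf K^+$. Then two coordinates of $u$ are at least $n-(d-1)$. Since $u\in P$, the third is at least $n-d$. This proves the Claim.

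If $d<n$, the triples $u$ and $k$ have the same support, and (4.5) holds.

Now consider Whitman's terms [24], defined by $t_i^0=p_i$ and $t_i^{m+1}=p_i\wedge(t_j^m\vee t_l^m)$ for $\{i,j,l\}=\{1,2,3\}$. Evaluate $p_i$ as $k_i$. In $\mathbf K^+$, $t_1^m$ has value $k_1$ for all $m$. In $P$ we have $(0,r,0)\vee(0,0,r)=(r-1,r,r)$ for $r\ge1$. So in $\mathbf P^+$, $t_1^m$ has value $(n-m,0,0)$ for $m\le n$. For $\tau=t_1^n$, inequality (4.5) reads $\top\le k_1$, which is false. ∎

### 4.5 The connection with finite residuated lattices

The next proof rests on the same observation as Komori's decidability theorem for first-order logic without contraction [17].

**Theorem 4.10.** A formula φ with $n$ occurrences of modalities is a theorem of $\mathsf M$ iff it is valid in all frames with $n+1$ worlds over finite residuated lattices. Hence

$$\Lambda(\mathsf{Fr},\mathsf{RL})=\bigcap\{\Lambda(\mathsf{Fr},\mathbf A):\mathbf A\text{ finite}\}.$$

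This set is PSPACE-complete.

*Proof.* Suppose φ is valid in those frames. Take constants $0,\dots,n$, and let θ be the first-order translation of φ given by (1.1), evaluated at the constant 0. Read ∀ and ∃ as the meet and join of their $n+1$ instances, and read closed atoms as propositional variables. Then θ is valid in all finite residuated lattices. By (P6) it has a cut-free proof.

Let the *weight* of a sequent be its number of quantifier occurrences plus its number of distinct constants. There is no contraction, so no premise has greater weight than its conclusion. All weights are thus at most $n+1$.

Consider a right ∀-rule or a left ∃-rule in the proof. Its conclusion contains a quantifier, so it omits some constant. The premise for that constant is exactly the premise required by the first-order eigenvariable rule. By induction, every sequent in the proof is valid in all first-order structures over complete residuated lattices, under every interpretation of the constants. So φ is valid, and Theorem 4.7 applies. The converse is soundness.

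The branches of a cut-free proof of θ have linear length. Proof search therefore runs in alternating polynomial time. Hardness follows from (P6). ∎

### 4.6 Completeness of extensions

Relations are composed by $(P\circ Q)(x,y)=\bigvee_wP(x,w)\odot Q(w,y)$, and $R^0$ is the crisp identity. For a word $u$ in ◇ and ◆, let $R_u$ be the corresponding composite of $R$ (for ◇) and its converse (for ◆). Let $u^\dagger$ be $u$ reversed, with the two letters exchanged. Words also act on $S$ by composition.

**Lemma 4.11.** Let $u,v$ be nonempty words such that $u\le v$ and $u^\dagger\le v^\dagger$ as maps on $S$. Then $R_u\le R_v$ in the canonical frame.

*Proof.* $R_u(x,y)$ is the join of the elements $[p]$, where $p$ ranges over the walks of shape $u$ from $x$ to $y$, regarded as diagrams with all labels 1. Fix such a $p$, a diagram $t$ and a vertex $z$, with $pt$ not null. By (4.3), it suffices to find a walk $q$ of shape $v$ from $x$ to $y$ such that $\mu_z(pt)\le\mu_z(qt)$.

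Since $pt$ is a forest, the vertices of $p$ are distinct and lie in different components of $t$. Choose $q$ with distinct inner vertices that are fresh for $t$ and different from $x,y,z$. Then $qt$ is a forest.

Let $w$ lie in the component of $x$ in $t$. Apply Lemma 4.3(3) to the first arrows of $p$ and $q$, and unfold (4.2) along them. This gives

$$m_w(pt)\le m_w\big(\langle u\,m_y(t)\rangle_xt\big)\le m_w\big(\langle v\,m_y(t)\rangle_xt\big)=m_w(qt).$$

The same argument with $u^\dagger,v^\dagger$ applies in the component of $y$. For every other $w$ that is not an inner vertex of $q$, we have $m_w(pt)\le m_w(t)=m_w(qt)$. By Lemma 4.3(4), $qt$ is not null. Taking $w=z$ finishes the proof. ∎

The *Lemmon–Scott condition* $G(k,l,m,n)$ requires, for all $x,y,z$,

$$R^k(x,y)\odot R^m(x,z)\le\bigvee_wR^l(y,w)\odot R^n(z,w).$$

Its axioms are $\Diamond^k\Box^l\varphi\to\Box^m\Diamond^n\varphi$ and $\Diamond^m\Box^n\varphi\to\Box^k\Diamond^l\varphi$. The axioms for *reflexivity*, $R(x,x)=1$, are □φ→φ and φ→◇φ.

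**Theorem 4.12.** Let $\mathsf K$ be defined by any set of conditions $G(k,l,m,n)$ with $k+m>0$ and $l+n>0$, with or without reflexivity. Then $\mathsf M$ together with the corresponding axioms axiomatizes $\mathsf K$ over $\mathsf{RL}$.

*Proof.* Condition $G(k,l,m,n)$ gives $R^k(x,y)\odot R^m(x,z)\odot(\Box^lf)(y)\le(\Diamond^nf)(z)$. This yields the first axiom, and the second follows by symmetry. Soundness for reflexivity is clear.

Suppose that **B** satisfies the two axioms. Put $u=\blacklozenge^m\Diamond^k$ and $v=\Diamond^n\blacklozenge^l$, so that $G(k,l,m,n)$ says $R_u\le R_v$. If $c\in vF$, there is $a$ with $\Box^la\in F$ and $\Diamond^na\le c$. Then $\Diamond^k\Box^la\le\Box^mc$, so $c\in uF$. Hence $u\le v$ on $S$. The second axiom gives $u^\dagger\le v^\dagger$ in the same way, and Lemma 4.11 applies.

If reflexivity is required, replace $R$ by $R'=R\vee R^0$. The maps $h_x$ still form a representation, since $\Box a\le a\le\Diamond a$. The relation $R'_u$ is the join of $R^0$ and the $R_{u'}$, where $u'$ ranges over the nonempty subsequences of $u$. Both ◇ and ◆ lie above the identity on $S$. So $u'\le u\le v$ and $u'^\dagger\le u^\dagger\le v^\dagger$. By Lemma 4.11, $R'_u\le R^0\vee R_v\le R'_v$.

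Finally, the map π in the proof of Theorem 4.7 preserves all these conditions. ∎

Transitivity, symmetry, confluence and density are $G(0,1,2,0)$, $G(0,0,1,1)$, $G(1,1,1,1)$ and $G(0,2,1,0)$. In particular, the S4 and S5 extensions of $\mathsf M$ are the logics of fuzzy preorders and of fuzzy equivalence relations.

## 5 Completeness of the modal logic when V has Lyndon interpolation

We now treat the three basic classes of frames over a variety $\mathsf V$. The first rule of $\mathsf M(\mathsf V)$ in Table 3 extends [3, Corollary B.5]. The last two axioms of $\mathsf I(\mathsf V)$ are Fischer Servi's [8].

> Each calculus extends $\mathsf M$ and the axioms for $\vdash_{\mathsf V}$.
>
> **$\mathsf M(\mathsf V)$** adds the following schematic rules. Here τ is polarized, and $\gamma,\chi,\bar\varphi,\bar\psi$ are non-modal formulas without the variable $r$.
> - From γ infer $\tau(\Box\bar\varphi;\Diamond\bar\psi)\to\Box\chi$, provided that $\gamma\vdash_{\mathsf V}\tau(r\to\bar\varphi;r\odot\bar\psi)\to(r\to\chi)$.
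> - From γ infer $\Diamond\chi\to\tau(\Diamond\bar\varphi;\Box\bar\psi)$, provided that $\gamma\vdash_{\mathsf V}(r\odot\chi)\to\tau(r\odot\bar\varphi;r\to\bar\psi)$.
>
> **$\mathsf I(\mathsf V)$** adds instead four axioms:
> - $(\Box\varphi\odot\Box\psi)\to\Box(\varphi\odot\psi)$ and $\Diamond(\varphi\odot\psi)\to(\Diamond\varphi\odot\Diamond\psi)$;
> - $(\Diamond\varphi\to\Box\psi)\to\Box(\varphi\to\psi)$ and $\Diamond(\varphi\to\psi)\to(\Box\varphi\to\Diamond\psi)$.
>
> **$\mathsf C(\mathsf V)$** adds to $\mathsf I(\mathsf V)$ the axioms $\gamma\vee\neg\gamma$ for variable-free γ.
>
> **Table 3.** Calculi for $\mathsf{Fr}$, $\mathsf{IFr}$ and $\mathsf{CFr}$ over $\mathsf V$.

To check soundness, put $r=R(x,y)$ and use

$$(\Box f)(x)\le r\to f(y),\qquad r\odot f(y)\le(\Diamond f)(x).\tag{5.1}$$

The rules of $\mathsf M(\mathsf V)$ follow from (5.1) and the polarity of τ. Each of the four axioms follows by writing $r=r\odot r$ and using (5.1) twice. For example,

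$$r\odot r\odot f(y)\odot(\Diamond f\to\Box g)(x)\le r\odot(\Box g)(x)\le g(y).$$

In crisp frames, variable-free formulas take values in {0,1}.

### 5.1 Completeness for the three basic classes

**Lemma 5.1.** In an $\mathsf I(\mathsf V)$-algebra, every polarized τ satisfies

$$\tau(\Box\bar a;\Diamond\bar b)\le\Box\tau(\bar a;\bar b),\qquad\Diamond\tau(\bar a;\bar b)\le\tau(\Diamond\bar a;\Box\bar b).$$

*Proof.* Prove both inequalities by simultaneous induction. Variables, constants, ∧ and ∨ are handled by $\mathsf M$, and ⊙ by the first two new axioms. Let $\tau=\sigma(\bar v;\bar u)\to\tau'(\bar u;\bar v)$. Then

$$\tau(\Box\bar a;\Diamond\bar b)\le\Diamond\sigma(\bar b;\bar a)\to\Box\tau'(\bar a;\bar b)\le\Box\tau(\bar a;\bar b),$$
$$\Diamond\tau(\bar a;\bar b)\le\Box\sigma(\bar b;\bar a)\to\Diamond\tau'(\bar a;\bar b)\le\tau(\Diamond\bar a;\Box\bar b).\qquad∎$$

In a $\mathsf C(\mathsf V)$-algebra **B**, the values of variable-free formulas form a Boolean algebra $\mathbf B_0$. A non-modal homomorphism on **B** is *definite* if it maps $B_0$ into {0,1}.

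**Lemma 5.2 (Extension Lemma).** Let $\mathsf V$ have Lyndon interpolation. Let **B** be an algebra for one of the calculi in Table 3, and let $h:\mathbf B\to\mathbf C\in\mathsf V$ be a non-modal homomorphism, definite in the case of $\mathsf C(\mathsf V)$.

Then there are an extension $\mathbf C'\in\mathsf V$ of **C**, elements $\rho_k\in C'$ and non-modal homomorphisms $h_k:\mathbf B\to\mathbf C'$ such that, for all $a\in B$ and $c\in C$,

$$c\le h(\Box a)\iff c\le\rho_k\to h_k(a)\text{ for all }k,$$
$$h(\Diamond a)\le c\iff\rho_k\odot h_k(a)\le c\text{ for all }k.$$

For $\mathsf I(\mathsf V)$ the $\rho_k$ are idempotent. For $\mathsf C(\mathsf V)$ they equal 1 and the $h_k$ are definite.

*Proof. The cases $\mathsf M(\mathsf V)$ and $\mathsf I(\mathsf V)$.* For $\mathsf M(\mathsf V)$, let **D** be obtained by freely adjoining an element $r$, in $\mathsf V$, to the non-modal reduct of **B**. For $\mathsf I(\mathsf V)$, let **D** be that reduct and let $r=1$. Apply Lemma A.2 to

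$$P=\{(h\Box a,\ r\to a):a\in B\},\qquad Q=\{(h\Diamond a,\ r\odot a):a\in B\}.$$

It gives homomorphisms $i:\mathbf C\to\mathbf E$ and $j:\mathbf D\to\mathbf E$.

Suppose that $i(c)\le j(r\to a)$. Then for some τ and tuples $\bar b,\bar b'$,

$$c\le h\,\tau(\Box\bar b;\Diamond\bar b')\quad\text{and}\quad\tau(r\to\bar b;r\odot\bar b')\le r\to a.$$

The second inequality implies $\tau(\Box\bar b;\Diamond\bar b')\le\Box a$. For $\mathsf I(\mathsf V)$ this follows from Lemma 5.1. For $\mathsf M(\mathsf V)$, the inequality is a consequence in $\mathsf V$ of finitely many entries of the operation tables of **B**. Take their fusion as γ in the first rule. In both cases we get $c\le h\Box a$.

Dually, $j(r\odot a)\le i(c)$ implies $h\Diamond a\le c$. The converse implications hold by the choice of $P$ and $Q$.

Now embed **C** in $\mathbf C'=\mathbf C\times\mathbf E$ by $c\mapsto(c,i(c))$. The single pair $\rho_0=(0,j(r))$, $h_0(a)=(h(a),j(a))$ has the required properties.

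*The case $\mathsf C(\mathsf V)$.* Call an ultrafilter $U$ of $\mathbf B_0$ *admissible* if $h\Diamond b=1$ for all $b\in U$. For such a $U$, let **D** be the non-modal quotient of **B** by ↑$U$. Apply Lemma A.2 to $P=\{(h\Box a,a/U):a\in B\}$ and $Q=\{(h\Diamond a,a/U):a\in B\}$. Put $h_U(a)=j(a/U)$, which is definite. By (P2) and Lemma 5.1,

$$i(c)\le h_U(a)\ \text{ implies }\ c\le h\Box(b\to a)\text{ for some }b\in U,\tag{5.2}$$
$$h_U(a)\le i(c)\ \text{ implies }\ h\Diamond(b\odot a)\le c\text{ for some }b\in U.\tag{5.3}$$

If $i(c)=1$, then (5.3) with $a=1$ and admissibility give $c=1$. So $i$ is an embedding. Carry out this step for all admissible $U$ in turn, each time over the algebra built so far, and take unions at limits. Let $\mathbf C'$ be the result. We have $h\Box a\le h_U(a)\le h\Diamond a$ for all admissible $U$.

Suppose that $c\le h_U(a)$ for all admissible $U$. The set $I=\{b\in B_0:c\le h\Box(b\to a)\}$ is an ideal, and by (5.2) it meets every admissible ultrafilter. Any other ultrafilter contains some $b$ with $h\Diamond b=0$. Then $h\Box\neg b=1$, so $b\in I$. Thus $I$ meets every ultrafilter. Hence $1\in I$, that is, $c\le h\Box a$.

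For ◇, use (5.3) and the ideal $\{b\in B_0:h\Diamond(b\odot a)\le c\}$ in the same way. ∎

**Theorem 5.3 (Axiomatization over V).** If $\mathsf V$ has Lyndon interpolation, then $\mathsf M(\mathsf V)$, $\mathsf I(\mathsf V)$ and $\mathsf C(\mathsf V)$ axiomatize $\mathsf{Fr}$, $\mathsf{IFr}$ and $\mathsf{CFr}$ over $\mathsf V$, respectively. In particular this holds for $\mathsf V=\mathsf{RL}$.

*Proof.* Let **B**, Φ and $a$ be as in Lemma 3.3. Let $h_{x_0}$ map **B** onto a subdirectly irreducible non-modal quotient $\mathbf C_0$ of $\mathbf B/\Phi$ in which $a\ne1$. In the case of $\mathsf C(\mathsf V)$ this map is definite, by (P2). Put $W_0=\{x_0\}$.

Given $W_n$ and $\mathbf C_n$, apply Lemma 5.2 in turn to each $h_x$ with $x\in W_n$, taking unions at limits. For each pair $(\rho_k,h_k)$ produced for $x$, add a new world $y$ with $R(x,y)=\rho_k$ and $h_y=h_k$. This gives $W_{n+1}\supseteq W_n$ and $\mathbf C_{n+1}\supseteq\mathbf C_n$. Let $W$ and $\mathbf A\in\mathsf V$ be the unions, and let $R$ be 0 on all remaining pairs.

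For $b\in B$, the element $h_x(\Box b)$ is a lower bound of the elements $R(x,y)\to h_y(b)$. Any other lower bound $c$ lies in some $C_n$ with $x\in W_n$. The successors of $x$ added at the next stage then give $c\le h_x(\Box b)$. The argument for ◇ is dual. So the $h_x$ form a representation on a frame of the required class. ∎

If $\mathsf V$ is closed under MacNeille completions, the algebra **A** can be taken complete.

### 5.2 The converse

**Theorem 5.4.** Suppose that $\mathsf V$ is closed under canonical extensions or is locally finite. The following are equivalent.

1. $\mathsf V$ has Lyndon interpolation.
2. $\mathsf I(\mathsf V)$ derives every formula in $\Lambda(\mathsf{IFr},\mathsf V)$.
3. $\mathsf C(\mathsf V)$ derives every formula in $\Lambda(\mathsf{CFr},\mathsf V)$.

*Proof.* By Theorem 5.3, item 1 implies the other two. Each of items 2 and 3 implies that $\mathsf C(\mathsf V)$ derives all of $\Lambda(\mathsf{IFr},\mathsf V)$. Assume this, and let $\alpha(\bar p)\to\beta(\bar p)$ be valid in $\mathsf V$. Let $X^+$ be the set of variables that occur positively in both α and β, and $X^-$ the set of those that occur negatively in both. Take two disjoint copies $\bar p',\bar p''$ of $\bar p$.

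*Claim.* $\{p'\to p'':p\in X^+\}\cup\{p''\to p':p\in X^-\}\vdash_{\mathsf V}\alpha(\bar p')\to\beta(\bar p'')$.

*Proof of Claim.* Given values satisfying the premises, we choose $\bar p$ so that $\alpha(\bar p')\le\alpha(\bar p)$ and $\beta(\bar p)\le\beta(\bar p'')$.

- If $p$ lies in both sets, take $p=p'=p''$.
- If $p\in X^+\setminus X^-$, then $p'\le p''$. Take $p=p''$ if $p$ has no negative occurrence in α. Otherwise it has none in β, and we take $p=p'$. The case $p\in X^-\setminus X^+$ is dual.
- If $p$ is absent from α, take $p=p''$. If it is absent from β, take $p=p'$.
- Otherwise $p$ is only positive in one formula and only negative in the other. Take $p=1$ if it is positive in α, and $p=0$ if not.

This proves the Claim.

By (P1), there is $k$ such that the fusion of the $k$-th powers of these premises implies the conclusion. We deduce that the following formula lies in $\Lambda(\mathsf{IFr},\mathsf V)$:

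$$\alpha(\bar p')\odot\bigodot_{p\in X^+}(p'\to\Box p'')^k\odot\bigodot_{p\in X^-}(\Diamond p''\to p')^k\ \to\ \Box\beta(\bar p'').\tag{5.4}$$

Indeed, ↑$R(x,y)$ is a deductive filter, and modulo it (5.1) gives $(\Box p'')(x)\le p''(y)\le(\Diamond p'')(x)$. So, modulo this filter, the antecedent at $x$ is below $\beta(\bar p'')$ at $y$. By (P2), the antecedent is below $R(x,y)\to\beta(\bar p'')(y)$, as required.

Let **F** be the free $\mathsf V$-algebra on $\bar p$. Under either hypothesis $\mathbf F^\delta\in\mathsf V$. Let $T^+\subseteq F$ consist of the terms whose positive variables lie in $X^+$ and whose negative variables lie in $X^-$. Define $T^-$ with $X^+$ and $X^-$ exchanged. Both sets contain 0 and 1 and are closed under ∧, ∨ and ⊙. Also $T^-\to T^+\subseteq T^+$ and $T^+\to T^-\subseteq T^-$. For $d\in F$ define, in $\mathbf F^\delta$,

$$\Box_0d=\bigvee\{\tau\in T^+:\tau\le d\},\qquad\Diamond_0d=\bigwedge\{\sigma\in T^-:d\le\sigma\}.$$

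These joins and meets are directed. By (P5), $\Box_0$ preserves finite meets and $\Diamond_0$ preserves finite joins. By (P5) and residuation,

- $\Box_0a\odot\Box_0b$ is a join of elements of $T^+$ below $a\odot b$;
- $\Diamond_0a\odot\Diamond_0b$ is a meet of elements of $T^-$ above $a\odot b$;
- $\Diamond_0a\to\Box_0b$ is a join of elements of $T^+$ below $a\to b$;
- $\Box_0a\to\Diamond_0b$ is a meet of elements of $T^-$ above $a\to b$.

On $\mathbf F^\delta\times\mathbf F$ put $\Box(c,d)=(\Box_0d,1)$ and $\Diamond(c,d)=(\Diamond_0d,0)$. The four axioms of $\mathsf I(\mathsf V)$ then hold. They give $\neg\Diamond a\le\Diamond a\to\Box0\le\Box\neg a$ and $\Diamond a\le\Diamond\neg\neg a\le\neg\Box\neg a$, so the negation axiom of $\mathsf M$ holds too. Variable-free formulas take values in $\{0,1\}^2$. Thus we have a $\mathsf C(\mathsf V)$-algebra, and it satisfies (5.4).

Evaluate both $p'$ and $p''$ as $(p,p)$. We have $\Box_0p=p$ for $p\in X^+$ and $\Diamond_0p=p$ for $p\in X^-$. So the first coordinate of (5.4) gives $\alpha\le\Box_0\beta$. By (P5), $\alpha\le\tau\le\beta$ for some $\tau\in T^+$. This τ is a Lyndon interpolant. ∎

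**Example 5.5.** Let $\mathsf V$ be any variety of MTL algebras containing the three-element MV chain. Since $p\wedge\neg p\le q\vee\neg q$ holds in chains, the formula $(p\wedge\neg p)\to\Box(q\vee\neg q)$ is valid in all frames over $\mathsf V$. It is not derivable in $\mathsf C(\mathsf V)$. To see this, expand the three-element chain by letting □ and ◇ fix 0 and 1, with $\Box\frac12=0$ and $\Diamond\frac12=1$ (this algebra is also used in [5]). It is a $\mathsf C(\mathsf V)$-algebra, and it refutes the formula at $p=q=\frac12$.

## 6 The non-modal logic of an algebra does not determine its modal logic

Problem 1 of [3] asks how to expand $\vdash_{\mathbf A}$ into the modal logic over an arbitrary complete **A**. Problem 2 asks whether the theorems of $\vdash_{\mathbf A}$ can be recursively axiomatizable while $\Lambda(\mathsf{Fr},\mathbf A)$ is not. The next theorem answers Problem 2 affirmatively. It also shows that, without constants, Problem 1 has no solution depending on $\vdash_{\mathbf A}$ alone.

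Let **T** be the standard BL chain that has a Łukasiewicz component on the closure of each gap of the Cantor set. As for every continuous t-norm, its tautologies are finitely axiomatizable [7] and coNP-complete [12].

**Theorem 6.1.** There is a computable sequence of ◇-free formulas $\varphi_n$ with the following property. For every nonempty set $X$ of primes there is a complete BL chain $\mathbf A_X$ such that:

1. $\vdash_{\mathbf A_X}$ coincides with $\vdash_{\mathbf T}$;
2. for every prime $n$ and every $\mathsf K\in\{\mathsf{Fr},\mathsf{IFr},\mathsf{CFr}\}$, we have $\varphi_n\in\Lambda(\mathsf K,\mathbf A_X)$ iff $n\notin X$.

In particular, $\Lambda(\mathsf K,\mathbf A_X)$ is not recursively enumerable when the set of primes outside $X$ is not.

*Proof.* Partition [0,1) into *blocks*: the intervals $[a,b)$, where $(a,b)$ is a gap, and the remaining singletons. Each block together with 1 is closed under ⊙ and →, and satisfies $(y\to x)\to x=x\vee y$. If $x<y$ and $y$ is outside the block of $x$, then $y\to x=x$. Since {0} is a block, $\neg\neg x=1$ for $x>0$.

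Let $n_1,n_2,\dots$ list the members of $X$, each infinitely often. Let $A_X$ consist of the Cantor set, the interval $[\frac23,1]$, and, for each $k\ge1$, the points that divide the gap $(3^{-k},2\cdot3^{-k})$ into $n_k$ equal parts. This is a topologically closed subalgebra of **T**, and hence a complete BL chain. The map that fixes 0 and sends $x>0$ to $(x+2)/3$ embeds **T** into $\mathbf A_X$. This proves item 1.

For $n\ge2$ put

$$\psi_n(p)=\big((p^{n-1}\to p^n)\to p\big)\wedge(p^n\to p^{n+1}),$$
$$\varphi_n=\big(\Box\psi_n(p)\wedge\Box((q\to p)\to p)\big)\to\neg\neg\Box(p\vee q).$$

If $x<1$ is idempotent, then $\psi_n(x)=x$. Let $x=b-\varepsilon(b-a)$ lie in a gap $(a,b)$. The first conjunct of $\psi_n(x)$ is 1 iff $n\varepsilon\le1$, and the second is 1 iff $n\varepsilon\ge1$. So $\psi_n(x)=1$ iff $\varepsilon=1/n$. Otherwise $\psi_n(x)$ lies in the block of $x$.

Suppose that $n\in X$. Take a crisp model whose root has one successor for each $k$ with $n_k=n$. At that successor let $p=3^{-k}(2-1/n)$ and $q=2\cdot3^{-k}$. At the root, the antecedent of $\varphi_n$ has value 1 and $\Box(p\vee q)$ has value 0. So $\varphi_n$ fails.

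Now let $n\notin X$ be prime. Then $\psi_n(x)\ne1$ for all $x<\frac23$ in $A_X$. Suppose that $\varphi_n$ fails at a world $w$ of an arbitrary model. Its antecedent has some value $c>0$ there, and $\Box(p\vee q)$ has value 0. So there is a world $w'$ such that, with $r=R(w,w')$ and $x,y$ the values of $p,q$ at $w'$,

$$d:=r\to(x\vee y)<\min(c,\tfrac23).$$

In particular $x\vee y<r$ and $x\vee y\le d$. Since $r\to((y\to x)\to x)\ge c>d$, we have $(y\to x)\to x\ne x\vee y$. Hence $x<y$, and they lie in different blocks. The value $\psi_n(x)$ lies in the block of $x$. Therefore

$$c\le r\to\psi_n(x)=\psi_n(x)<y\le d,$$

a contradiction. ∎

## 7 Concluding Remarks

Over all residuated lattices, the semantics (1.1) imposes only the laws of Table 1. For smaller classes the answer depends on interpolation, and for a single infinite algebra it can be noncomputable. Our calculi do not cover the varieties $\mathsf{MTL}$ and $\mathsf{BL}$. We close with three questions.

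**Problem 1.** Does Theorem 5.4 hold for every variety of residuated lattices?

**Problem 2.** For which $\mathsf V$ does $\mathsf M$, together with the axioms of $\mathsf V$, already axiomatize $\mathsf{Fr}$?

**Problem 3.** Can the ◇-free theorems of $\mathsf M$ be generated by finitely many axioms and rules, if the rules are only required to preserve validity?

## A Some remarks about Lyndon interpolation

The first result is the interpolation argument of [18], by Maehara's method, with polarities recorded.

**Proposition A.1.** $\mathsf{RL}$ has Lyndon interpolation.

*Proof.* We use induction on a cut-free proof of $\Gamma_1,\Gamma_2\Rightarrow\delta$. We find τ such that $\Gamma_1\Rightarrow\tau$ and $\tau,\Gamma_2\Rightarrow\delta$ are provable, and each signed variable of τ occurs with that sign in both $\bigodot\Gamma_1$ and $\bigodot\Gamma_2\to\delta$.

For an initial sequent whose active formula is a variable or 0 in $\Gamma_1$, take that formula. For other initial sequents take 1. One-premise rules keep the interpolant. Suppose a two-premise rule has premises with interpolants $\tau_1,\tau_2$.

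- For the left ∨-rule with principal formula in $\Gamma_1$, take $\tau_1\vee\tau_2$.
- For the left ∨-rule in $\Gamma_2$ and the right ∧-rule, take $\tau_1\wedge\tau_2$.
- For the right ⊙-rule and the left →-rule in $\Gamma_2$, take $\tau_1\odot\tau_2$.
- For the left →-rule in $\Gamma_1$, obtain $\tau_1$ from the premise that proves the antecedent, with the two parts of its context exchanged. Take $\tau_1\to\tau_2$.

In the last case, the exchange and the implication each reverse the signs, so the sign condition is preserved. In the other cases it is inherited directly. ∎

The second result is an ordered form of superamalgamation. A closely related argument for classical modal algebras appears in [25].

**Lemma A.2.** Let $\mathsf V$ have Lyndon interpolation, let $\mathbf C,\mathbf D\in\mathsf V$, and let $P,Q\subseteq C\times D$. There are $\mathbf E\in\mathsf V$ and homomorphisms $i:\mathbf C\to\mathbf E$ and $j:\mathbf D\to\mathbf E$ with the following properties.

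1. $i(c)\le j(d)$ for $(c,d)\in P$, and $j(d)\le i(c)$ for $(c,d)\in Q$.
2. If $i(c)\le j(d)$, there are a polarized τ and finitely many pairs $(c_k,d_k)\in P$ and $(c'_l,d'_l)\in Q$ such that $c\le\tau(\bar c;\bar c')$ and $\tau(\bar d;\bar d')\le d$.
3. If $j(d)\le i(c)$, there are such a term and such pairs with $d\le\tau(\bar d';\bar d)$ and $\tau(\bar c';\bar c)\le c$.

*Proof.* Present **E** in $\mathsf V$ by generators $x_c$ and $y_d$, the operation tables of **C** and **D**, and the inequalities in item 1.

Suppose that $i(c)\le j(d)$. By (P1), $\mathsf V$ satisfies an inequality

$$\gamma(\bar x)\odot\delta(\bar y)\odot\bigodot_k(x_{c_k}\to y_{d_k})\odot\bigodot_l(y_{d'_l}\to x_{c'_l})\odot x_c\le y_d.$$

Here γ has value 1 in **C**, δ has value 1 in **D**, and pairs may be repeated. Take new variables $u_k,v_l$. Since $(a\to b)\odot(b\to e)\le a\to e$, the variety also satisfies

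$$\gamma\odot x_c\odot\bigodot_k(x_{c_k}\to u_k)\odot\bigodot_l(v_l\to x_{c'_l})\ \le\ \Big(\delta\odot\bigodot_k(u_k\to y_{d_k})\odot\bigodot_l(y_{d'_l}\to v_l)\Big)\to y_d.$$

The two sides share only the $u_k$, which occur positively, and the $v_l$, which occur negatively. So a Lyndon interpolant is a polarized term $\tau(\bar u;\bar v)$. Evaluating its lower bound in **C**, with $\bar u=\bar c$ and $\bar v=\bar c'$, gives $c\le\tau(\bar c;\bar c')$. Evaluating its upper bound in **D**, with $\bar u=\bar d$ and $\bar v=\bar d'$, gives $\tau(\bar d;\bar d')\le d$.

Item 3 follows by exchanging the roles of **C** and **D**, and of $P$ and $Q$. ∎
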